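\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Comment}[theorem]{Comment}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\qed}{\hfill$\diamond$\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\begin{document}

\title{Functional CLT for nonstationary arrays under an $\LL^1$ Maxwell--Woodroofe condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a functional central limit theorem for adapted triangular arrays under a projective condition in $\LL^1$ which is strictly weaker than the nonstationary Maxwell--Woodroofe condition of Merlev\`ede, Peligrad and Utev. Neither second moments nor the Lindeberg condition are needed, and the convergence of a block quadratic variation becomes necessary as well as sufficient. For $\rho$-mixing arrays with $\sum_k\rho(2^k)<\infty$, we replace the usual bound on the sum of the variances by a condition on the marginal laws, and show that this condition and the mixing rate are both optimal. In particular, Lyapunov's condition alone implies the functional CLT for such arrays, whereas Lindeberg's condition alone does not even imply the CLT.
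\end{abstract}

\section{Introduction}

Since Gordin (1969), limit theorems for dependent variables have often been proved by comparing the partial sums with a martingale. For stationary sequences, two of the sharpest criteria are the $\LL^2$ condition of Maxwell and Woodroofe (2000), whose functional form is due to Peligrad and Utev (2005), and the $\LL^1$ condition of Dedecker and Rio (2000). Neither implies the other (Durieu, 2009). Merlev\`ede, Peligrad and Utev (2019), cited below as [MPU], carried the first criterion over to triangular arrays. Their Theorem 3.1 assumes the Lindeberg condition, a bound on the sum of the variances, two projective conditions in $\LL^2$, and a law of large numbers for a quadratic form. They used it to answer a question of Ibragimov on $\rho$-mixing arrays, and Merlev\`ede and Peligrad (2020) adapted the method to strong mixing. Hafouta (2021a, 2021b) dispensed with the bound on the variances for mixing arrays, at the price of faster mixing rates and of maximal moment assumptions, which he verified by means of $\phi$-mixing coefficients.

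We show that much less is needed. Instead of measuring the conditional expectation of a future block in $\LL^2$, we multiply it by the oscillation of the preceding block and measure the product in $\LL^1$. Summability of these quantities over dyadic scales, together with negligibility of the summands in $\LL^1$, makes the functional CLT equivalent to the convergence of a quadratic variation, just as for martingales. The resulting theorem contains Theorem 3.1 of [MPU], covers the Dedecker--Rio criterion, and weakens the Maxwell--Woodroofe condition even for bounded stationary sequences. We then determine how far the bound on the variances can be relaxed in Ibragimov's problem. On the way we obtain a Rosenthal inequality of every order under the sole mixing assumption $\sum_k\rho(2^k)<\infty$.

Sequences normalized by $\sqrt n$ are considered first, then general arrays, then $\rho$-mixing arrays. Section \ref{proofs} contains the proofs. Results of [MPU] are numbered as in the arXiv version.

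\section{Results for sequences normalized by $\sqrt n$}\label{secseq}

Let $(X_k)_{k\ge1}$ be integrable real random variables adapted to a filtration $(\F_k)_{k\ge0}$. Write $\E_k=\E(\cdot|\F_k)$ and $S_k=X_1+\dots+X_k$, with $S_k=0$ for $k\le0$. Throughout, $W$ is a standard Brownian motion and $\Rightarrow$ denotes convergence in distribution in $D([0,1])$. For $k\le l$ and $m\ge1$ put
\[
\omega(k,l)=\max_{k\le i,j\le l}|S_i-S_j|\,,\qquad
\gamma(m)=\sup_{n\ge1}\frac1n\sum_{k=1}^n\max_{1\le i\le m}\big\Vert\omega(k-m,k)\,\E_k(S_{k+i}-S_k)\big\Vert_1\,.
\]

\begin{theorem}\label{thseq}
Assume that $\E\max_{k\le n}|X_k|=o(\sqrt n)$ and
\begin{equation}\label{gam}
\sum_{m\ge1}m^{-2}\gamma(m)<\infty\,.
\end{equation}
Let $c\ge0$. Then $\{n^{-1/2}S_{[nt]},t\in[0,1]\}\Rightarrow cW$ if and only if, for all $t\in(0,1]$ and $\varepsilon>0$,
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\p\Big(\Big|\frac1{nm}\sum_{k=1}^{[nt]}(S_k-S_{k-m})^2-c^2t\Big|>\varepsilon\Big)=0\,.
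\]
\end{theorem}

\begin{remark}\label{remMW}
Let $\delta(m)=\sup_k\Vert\E_k(S_{k+m}-S_k)\Vert_2$. Condition \eqref{gam} holds if the variables are centered, $\sup_nn^{-1}\sum_{k\le n}\E X_k^2<\infty$ and $\sum_j2^{-j/2}\delta(2^j)<\infty$. These are among the assumptions of Theorem 2.1 in [MPU].
\end{remark}

When the sequence and the filtration are stationary, $\gamma(m)=\max_{i\le m}\Vert\omega(0,m)\E_m(S_{m+i}-S_m)\Vert_1$, and the quadratic variation needs no separate assumption.

\begin{corollary}\label{corstat}
Let $(X_k)_{k\in\Z}$ be stationary, ergodic, centered, square integrable and adapted to a stationary filtration. If \eqref{gam} holds, then $c^2=\lim_j2^{-j}\E S_{2^j}^2$ exists and $\{n^{-1/2}S_{[nt]}\}\Rightarrow cW$.
\end{corollary}

Condition \eqref{gam} is strictly weaker than the Maxwell--Woodroofe condition, and it is optimal in the sense considered by Peligrad and Utev (2005).

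\begin{proposition}\label{propex}
Each of the following is realized by a stationary ergodic sequence of symmetric $\pm1$ variables, adapted to a stationary filtration.

(a) Condition \eqref{gam} holds and $\sum_j2^{-j/2}\Vert\E_0S_{2^j}\Vert_2=\infty$.

(b) For a prescribed positive sequence $a_m\to0$, one has $\sum_ma_mm^{-2}\gamma(m)<\infty$, and $(S_n/\sqrt n)$ is not tight.
\end{proposition}

\section{Results for adapted triangular arrays}

Let $\{X_{k,n},1\le k\le n\}$ be integrable and adapted to filtrations $(\F_{k,n})_{0\le k\le n}$. We omit the index $n$ from $X_k$, $S_k$, $\omega$, $\F_k$ and $\E_k$. We set $X_k=0$ outside $[1,n]$ and $\F_k=\F_n$ for $k>n$, and take $\F_k$ trivial for $k<0$. Nothing depends on the $n$th row having exactly $n$ entries, so any finite row lengths $k_n$ are allowed. Define
\[
\bar S^m_k=\frac1m\sum_{u=0}^{m-1}S_{k+u}\,,\qquad V^m_k=\frac1m\sum_{i=1}^k(S_i-S_{i-m})^2\,,
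\]
and the dependence characteristics
\begin{align*}
\Gamma_n(m)&=\frac1m\sum_{k=1}^n\big\Vert(1\wedge\omega(k-m,k))\,\E_k(S_{k+m}-S_k)\big\Vert_1\,,\\
\Gamma'_n(m)&=\sum_{k=1}^n\big\Vert(1\wedge|X_k|)\,\E_k(S_n-\bar S_k^m)\big\Vert_1\,,\qquad
\D_n(m)=\min\Big\{\sum_{j\ge0}\Gamma_n(2^jm),\ \Gamma_n'(m)\Big\}\,.
\end{align*}
Let $v_n:[0,1]\to\{0,\dots,n\}$ be non-decreasing and right-continuous. Let $F$ be non-decreasing and absolutely continuous on $[0,1]$, with $F(0)=0$. We are interested in the convergence
\begin{equation}\label{fclt}
\{S_{v_n(t)},t\in[0,1]\}\Rightarrow\{W(F(t)),t\in[0,1]\}\,.
\end{equation}
Here is the main result.

\begin{theorem}\label{main}
Assume that, for some sequence of positive integers $(m_n)$,
\begin{equation}\label{hyp}
\E\max_k\omega(k,k+m_n)\to0\quad\text{and}\quad\D_n(m_n)\to0\,.
\end{equation}
Then there are martingales $(M_{k,n})_{0\le k\le n}$ such that $\max_k|S_k-M_{k,n}|\to0$ in probability. If
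\begin{equation}\label{qv}
V^{m_n}_{v_n(t)}\to F(t)\ \text{ in probability, for all }t\in[0,1]\,,
\end{equation}
then \eqref{fclt} holds. Conversely, if each $v_n$ is onto, then \eqref{fclt} implies \eqref{qv}.
\end{theorem}

For martingale differences $\D_n=0$, and with $m_n=1$ this is the martingale functional CLT under its usual $\LL^1$ assumption. In practice one may keep the block length fixed while $n\to\infty$.

\begin{corollary}\label{corfixed}
Assume that $\E\max_k|X_{k,n}|\to0$ and that $\lim_j\limsup_n\D_n(m_j)=0$ for some positive integers $m_j$. Then the condition
\begin{equation}\label{qvfixed}
\lim_{j\to\infty}\limsup_{n\to\infty}\p\big(|V^{m_j}_{v_n(t)}-F(t)|>\varepsilon\big)=0\quad\text{for all }t\in(0,1],\ \varepsilon>0
\end{equation}
is sufficient for \eqref{fclt}. It is also necessary if each $v_n$ is onto.
\end{corollary}

We now compare this with Theorem 3.1 of [MPU]. There the variables are centered and satisfy
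\begin{equation}\label{lind}
b^2:=\sup_n\sum_{k}\E X_k^2<\infty\,,\qquad \sum_k\E\{X_k^2I(|X_k|>\varepsilon)\}\to0\ \text{ for all }\varepsilon>0\,.
\end{equation}
In terms of
\[
A^2(u)=\sup_n\sum_{k=0}^{n-1}\Vert\E_k(S_{k+u}-S_k)\Vert_2^2\,,\quad
B^2(\ell,m)=\sup_n\sum_{a=0}^{[n/\ell]}\Vert\E_{(a-1)\ell+1}(\bar S^m_{(a+1)\ell}-\bar S^m_{a\ell})\Vert_2^2\,,
\]
their projective conditions are $2^{-j/2}A(2^j)\to0$ and $\liminf_j\sum_{i\ge j}B(2^i,2^j)=0$. Their last assumption is \eqref{qvfixed} with $m_j=j$, $F(t)=c^2t$, and with $V_k^m$ replaced by
\[
Q_k^m=\sum_{i=1}^k\big(X_i^2+2X_i\,\E_i(\bar S^m_i-S_i)\big)\,.
\]

\begin{proposition}\label{compare}
Assume that the variables are centered and that $b<\infty$.

(a) If $\sum_{i\ge j}B(2^i,2^j)<\infty$ for one value of $j$, then $\sum_j2^{-j/2}A(2^j)<\infty$.

(b) If $\sum_j2^{-j/2}A(2^j)<\infty$, then $\sum_j\sup_n\Gamma_n(2^j)<\infty$.

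(c) Under \eqref{lind}, $\E\max_k|V_k^m-Q_k^m|\to0$ for every fixed $m$.
\end{proposition}

Since \eqref{lind} gives $\E\max_kX_k^2\to0$, Corollary \ref{corfixed} with $m_j=2^j$ contains Theorem 3.1 of [MPU]. By Proposition \ref{propex}(a) the inclusion is strict. Part (a) also shows that the first projective condition of [MPU] follows from the second.

\begin{Comment}
{\rm For the array $X_k/\sqrt n$ built from a stationary sequence,
\[
\Gamma_n'(m)\le m^{-1}\sum_{u<m}\sup_{i\ge u}\Vert X_0\E_0(S_i-S_u)\Vert_1\,.
\]
This tends to $0$ as $m\to\infty$ when $X_0\E_0S_i$ converges in $\LL^1$, which is the condition of Dedecker and Rio (2000). Thus $\Gamma'_n$ gives a nonstationary form of their criterion.}
\end{Comment}

Because $m_n$ is free, Theorem \ref{main} accounts for every functional CLT that comes from a martingale approximation in the following sense. For stationary sequences, related characterizations were given by Dedecker and Merlev\`ede (2002) and by Gordin and Peligrad (2011).

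\begin{proposition}\label{nec}
Let $v_n(t)=[nt]$ and let $(\max_k|S_k|)_{n\ge1}$ be uniformly integrable. The following are equivalent.

(i) Conditions \eqref{hyp} and \eqref{qv} hold for some sequence $(m_n)$.

(ii) The convergence \eqref{fclt} holds, and $\E\max_k|S_k-M_{k,n}|\to0$ for some $(\F_{k,n})$-martingales $(M_{k,n})$.
\end{proposition}

\section{Results for $\rho$-mixing triangular arrays}

\subsection{The functional CLT without a bound on the variances}

The variables are now centered and square integrable, and $\sigma_n^2=\E S_n^2>0$. Let $\rho(k)$ be the supremum, over $n$ and $j$, of the maximal correlation between $\sigma(X_{i,n},i\le j)$ and $\sigma(X_{i,n},i\ge j+k)$. We assume
\begin{equation}\label{rho}
\sum_{k\ge0}\rho(2^k)<\infty
\end{equation}
and the Lindeberg condition
\begin{equation}\label{lindrho}
\sigma_n^{-2}\sum_k\E\{X_k^2I(|X_k|>\varepsilon\sigma_n)\}\to0\quad\text{for all }\varepsilon>0\,.
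\end{equation}
Let $W_n(t)=S_{v_n(t)}/\sigma_n$, where $v_n$ is any time change as above such that $\E W_n^2(t)\to t$ for all $t$. Under \eqref{lindrho} one may take $v_n(t)=n\wedge\inf\{k:\E S_k^2>t\sigma_n^2\}$, because $\max_k\Vert X_k\Vert_2=o(\sigma_n)$.

With the additional assumption $\sum_k\E X_k^2=O(\sigma_n^2)$, the CLT is due to Utev (1990) and its functional form is Theorem 4.1 of [MPU]. We replace this assumption by a condition on
\[
N_n(x)=\sum_k\p(|X_k|>x\sigma_n)\,.
\]

\begin{theorem}\label{thrho}
Assume \eqref{rho}, \eqref{lindrho} and
\begin{equation}\label{ent}
\int_0^1\log(1+N_n(x))\,dx\to0\,.
\end{equation}
Then $W_n\Rightarrow W$.
\end{theorem}

\begin{corollary}\label{corrho}
Under \eqref{rho}, each of the following conditions implies $W_n\Rightarrow W$:

(i) \eqref{lindrho} holds and $\sum_k\E X_k^2=O(\sigma_n^2)$;

(ii) $\sum_k\E|X_k|^q=o(\sigma_n^q)$ for some $q>2$;

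(iii) $\max_k\Vert X_k\Vert_\infty\log(1+k_n)=o(\sigma_n)$, where $k_n$ is the length of the row.
\end{corollary}

As for Theorem \ref{main}, the proof compares $S_k$ with the martingale $\E_kS_n$, but it relies on separate inequalities for $\rho$-mixing variables. These also give the next result.

\begin{corollary}\label{ros}
Under \eqref{rho}, for every $q>2$ there is a constant $C$, depending only on $q$ and $\rho(\cdot)$, such that
\[
\E\max_k|S_k|^q\le C\Big(\sigma_n^q+\sum_k\E|X_k|^q\Big)\,.
\]
\end{corollary}

The Rosenthal inequality of Shao (1995) requires $\sum_k\rho^{2/q}(2^k)<\infty$ for its constant to be independent of $n$. It also involves the individual variances in place of $\sigma_n^2$.

\subsection{Optimality of the conditions}

Condition \eqref{lindrho} already gives $N_n(x)\to0$ for each $x>0$. Part (a) below says that an upper bound on $N_n$ which tends to $0$ pointwise guarantees the CLT only if it satisfies \eqref{ent}. In both parts the row lengths $k_n$ are part of the construction.

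\begin{theorem}\label{sharp}
(a) Let $h_n:(0,1]\to[0,\infty)$ be non-increasing, with $h_n(x)\to0$ for each $x$ and $\liminf_n\int_0^1\log(1+h_n(x))dx>0$. There is a centered array with stationary rows such that
\[
\rho(k)\le(15/16)^{k-1},\qquad\max_k\Vert X_k\Vert_\infty=o(\sigma_n),\qquad N_n\le h_n\ \text{ for large }n,
\]
and no subsequence of $S_{k_n}/\sigma_n$ converges to the standard normal law.

(b) Let $\bar\rho(k)\in(0,1]$ be non-increasing, with $\sum_k\bar\rho(2^k)=\infty$. There is a centered array such that $\rho(k)\le\bar\rho(k)$ for all $k\geq1$, $\sum_k\E X_k^2=o(\sigma_n^2)$, and $S_{k_n}/\sigma_n\to0$ in probability.
\end{theorem}

By (a), the Lindeberg condition does not imply the CLT even under exponential $\rho$-mixing. For $h_n=nI_{(0,1/\log n]}$ the array constructed in (a) has $\max_k\Vert X_k\Vert_\infty\log k_n=O(\sigma_n)$, so $o$ cannot be replaced by $O$ in Corollary \ref{corrho}(iii).

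Bradley (1987) showed that \eqref{rho} cannot be weakened for stationary sequences when only second moments are assumed; see Matsui (2026) for recent work at slower rates. Part (b) shows that it cannot be weakened for arrays satisfying \eqref{lindrho}, \eqref{ent} and the bound on the variances, since all three follow from $\sum_k\E X_k^2=o(\sigma_n^2)$.

\section{Proofs}\label{proofs}

We write $\Delta Z_k=Z_k-Z_{k-1}$, $[Z]_k=\sum_{i=1}^k(\Delta Z_i)^2$ and $Z^\tau_k=Z_{k\wedge\tau}$. The letter $C$ denotes constants that do not depend on $n$.

\subsection{Preliminary results}

\begin{theorem}\label{mart}
Let $(M_{k,n})_{0\le k\le n}$ be martingales with $M_0=0$ and $\E\max_k|\Delta M_k|\to0$. If $[M]_{v_n(t)}\to F(t)$ in probability for all $t$, then $M_{v_n(\cdot)}\Rightarrow W\circ F$. The converse holds if each $v_n$ is onto.
\end{theorem}

The direct part is due to Aldous and to G\"anssler and H\"ausler; see Theorem 5.1 in [MPU]. The converse follows from Corollary VI.6.30 of Jacod and Shiryaev (2003): local martingales which converge in law, and whose maximal jumps are bounded in $\LL^1$, converge jointly with their quadratic variations.

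We also use Davis's inequality $\E\max_k|M_k|\le C\E[M]_n^{1/2}$, and the following consequence of Theorem 5.2 in [MPU]. For any adapted square integrable sequence, with a universal $C$,
\begin{equation}\label{PU}
\Vert\omega(0,2^J)\Vert_2\le C\Big(\sum_{k=1}^{2^J}\E X_k^2\Big)^{1/2}+C\sum_{j=0}^J\Big(\sum_{a=0}^{2^{J-j}-1}\Vert\E_{a2^j}(S_{(a+1)2^j}-S_{a2^j})\Vert_2^2\Big)^{1/2}.
\end{equation}

Stopping times take values in $\{0,\dots,n\}$. A \emph{test pair} $(\sigma,G)$ consists of a stopping time $\sigma$ and an $\F_\sigma$-measurable $G$ with $|G|\le1$. For an adapted integrable process $(Z_k)_{0\le k\le n}$ let
\[
\eta(Z)=\sup_{(\sigma,G)}\E\{G(Z_n-Z_\sigma)\}=\sup_\sigma\Vert\E(Z_n|\F_\sigma)-Z_\sigma\Vert_1\,.
\]
This seminorm vanishes on martingales, and for every stopping time $\tau$,
\begin{equation}\label{eta}
\eta(Z)\le2\E\max_k|Z_k|\,,\qquad\eta(Z^\tau)\le2\eta(Z)\,.
\end{equation}
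For the second bound, write $G(Z_\tau-Z_{\sigma\wedge\tau})=GI(\sigma<\tau)\{(Z_n-Z_\sigma)-(Z_n-Z_\tau)\}$ and note that $GI(\sigma<\tau)$ is measurable for both $\F_\sigma$ and $\F_\tau$.

\begin{lemma}\label{replace}
Let $Z_0=0$ and $\eta=\eta(Z)$. There are a stopping time $\tau$ and a martingale $M$ with $M_0=0$ such that $\p(\tau<n)\le\sqrt\eta$ and $\E\max_k|Z^\tau_k-M_k|\le\sqrt\eta+2\eta$.
\end{lemma}

\pf Let $g_k=\E_kZ_n-Z_k$ and $\tau=n\wedge\inf\{k:|g_k|>\sqrt\eta\}$. Then $\E|g_\tau|\le\eta$, which gives the first bound. The process $M=(Z+g)^\tau-g_0$ is a martingale, and $|Z_k^\tau-M_k|\le\sqrt\eta+|g_\tau|+|g_0|$. \qed

\subsection{Proof of Theorem \ref{main}}

Write $m=m_n$, $\D=\D_n(m)$, $\bar S=\bar S^m$, $V=V^m$ and $\omega^*=\max_k\omega(k,k+m)$.

\subsubsection{Step 1: A lemma on test processes}

Let $\mathcal H$ be the class of adapted processes $H$ with $H_k=0$ for $k\le0$ and $|H_l-H_k|\le1\wedge\omega(k,l)$ for all $k\le l$. Since $\bar S_{k+1}-\bar S_k=(S_{k+m}-S_k)/m$ and $\bar S_n=S_n$, summation by parts gives
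\begin{equation}\label{J}
J_m(H):=\frac1m\sum_{k=1}^{n-1}H_k(S_{k+m}-S_k)=\sum_{k=1}^n\Delta H_k\,(S_n-\bar S_k)\,.
\end{equation}

\begin{lemma}\label{test}
For every $H\in\mathcal H$, $|\E J_m(H)|\le\D$.
\end{lemma}

\pf The second expression in \eqref{J} gives $|\E J_m(H)|\le\Gamma_n'(m)$. Next, split each increment of length $2u$ in two and shift the index in the second half. This yields
\[
J_u(H)-J_{2u}(H)=\frac1{2u}\sum_{k=1}^{n-1}(H_k-H_{k-u})(S_{k+u}-S_k)\,.
\]
Conditioning the $k$th term on $\F_k$, we get $|\E J_u(H)-\E J_{2u}(H)|\le\Gamma_n(u)/2$. For fixed $n$, $\E J_u(H)\to0$ as $u\to\infty$. It remains to sum over $u=2^jm$. \qed

\subsubsection{Step 2: The martingale approximation}

We test against a running maximum, as Dedecker and Rio (2000) did, following Garsia, to prove their maximal inequality. Fix a test pair $(\sigma,G)$ and $\delta\in(0,1]$. Let $\phi_k=0$ for $k<\sigma$, and
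\[
\phi_k=\delta\wedge\max_{\sigma\le i\le k}|S_i-S_\sigma|\quad\text{for }k\ge\sigma\,.
\]
Then $\phi$ is non-decreasing and $G\phi\in\mathcal H$. By \eqref{J},
\[
\delta G(S_n-S_\sigma)-J_m(G\phi)=G(\delta-\phi_n)(S_n-S_\sigma)+G\sum_{k=1}^n\Delta\phi_k(\bar S_k-S_\sigma)\,.
\]
If $\phi_n<\delta$, then $|S_n-S_\sigma|<\delta$. If $\Delta\phi_k>0$, then $|S_{k-1}-S_\sigma|<\delta$, so $|\bar S_k-S_\sigma|\le\delta+\omega^*$. The right-hand side is therefore at most $2\delta^2+\delta\omega^*$ in absolute value, and Lemma \ref{test} gives
\[
\eta(S)\le\D/\delta+2\delta+\E\omega^*\,.
\]
By \eqref{hyp}, $\eta(S)\to0$. Lemma \ref{replace} now provides $\tau$ and $M$ such that
\begin{equation}\label{approx}
\p(\tau<n)\to0\,,\qquad\E\max_k|S^\tau_k-M_k|\to0\,,\qquad\E\max_k|\Delta M_k|\to0\,.
\end{equation}
The last limit follows from the second and from $\max_k|X_k|\le\omega^*$. This proves the first assertion of the theorem.

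\subsubsection{Step 3: Comparison of the quadratic variations}

Fix $K\ge1$. Let $f(x)=x^2$ for $|x|\le K$ and $f(x)=2K|x|-K^2$ otherwise. Then $|f'|\le2K$, the function $f'$ is $2$-Lipschitz, and
\[
\beta(x,y):=f(y)-f(x)-f'(x)(y-x)\in[0,4K|y-x|]\,.
\]
Moreover $\beta(x,y)=(y-x)^2$ on $[-K,K]^2$. Consider the non-decreasing processes
\[
U_k=\frac1m\sum_{i=1}^k\beta(S_{i-m},S_i)\,,\qquad U'_k=\sum_{i=1}^k\beta(M_{i-1},M_i)\,.
\]
The process $f(M)-U'$ is a martingale. We show that $\eta(f(S)-U)\to0$.

Let $(\sigma,G)$ be a test pair and $H_k=(f'(S_k)-f'(S_\sigma))I(k\ge\sigma)$, so that $GH/(4K)\in\mathcal H$. By telescoping,
\[
\frac1m\sum_{k=\sigma}^{n-1}\beta(S_k,S_{k+m})=f(S_n)-\frac1m\sum_{u=0}^{m-1}f(S_{\sigma+u})-f'(S_\sigma)(S_n-\bar S_\sigma)-J_m(H)\,.
\]
The left-hand side is obtained from $U_n-U_\sigma$ by adding $m-1$ terms and removing $m-1$ terms, all in $[0,4K\omega^*/m]$. Hence
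\[
\big|(f(S_n)-U_n)-(f(S_\sigma)-U_\sigma)-f'(S_\sigma)(S_n-S_\sigma)-J_m(H)\big|\le8K\omega^*\,.
\]
Multiplying by $G$ and taking expectations, we obtain
\[
\eta(f(S)-U)\le2K\eta(S)+4K\D+8K\E\omega^*\to0\,.
\]

Now put
\[
Z=U^\tau-U'=(f(M)-U')-(f(S)-U)^\tau+(f(S^\tau)-f(M))\,.
\]
By \eqref{eta} and \eqref{approx}, $\eta(Z)\to0$ and $\E\max_k|\Delta Z_k|\to0$. The variation of $Z$ on $[0,k]$ is at most $U_k+U_k'$. Lemma \ref{bv} of the Appendix therefore shows that, for all $K$ and $L$,
\begin{equation}\label{UU}
\max\{|U_k-U_k'|:k\le n,\ U_k+U_k'\le L\}\to0\quad\text{in probability}\,.
\end{equation}

\subsubsection{Step 4: End of the proof}

Let $\nu=v_n(1)$. We claim that if one of the sequences $V_\nu$ and $[M]_\nu$ is tight, then
\begin{equation}\label{VM}
\max_{k\le\nu}|V_k-[M]_k|\to0\quad\text{in probability}\,.
\end{equation}
Fix $L>1$ and let $\zeta=\nu\wedge\inf\{k:V_k\vee[M]_k>L\}$. By Davis's inequality,
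\[
\E\max_{k\le\zeta}|M_k|\le C\big(\sqrt L+\E\max_k|\Delta M_k|\big)\,.
\]
With \eqref{approx}, this shows that $R=\max_{k\le\zeta}(|S_k|\vee|M_k|)$ is tight. The maximal jumps of $V$ and $[M]$ tend to $0$ in probability, so $\p(V_\zeta+[M]_\zeta\le2L+1)\to1$. On $\{R\le K\}$ we have $U_k=V_k$ and $U_k'=[M]_k$ for $k\le\zeta$. Applying \eqref{UU} and then letting $K\to\infty$, we get $\max_{k\le\zeta}|V_k-[M]_k|\to0$ in probability. In particular,
\[
\limsup_n\p(\zeta<\nu)\le\limsup_n\p(V_\nu\wedge[M]_\nu>L-1)\,,
\]
which tends to $0$ as $L\to\infty$. This proves \eqref{VM}.

Under \eqref{qv}, $V_\nu$ is tight, so $[M]_{v_n(t)}\to F(t)$ by \eqref{VM}. Theorem \ref{mart} and \eqref{approx} then give \eqref{fclt}. Conversely, assume \eqref{fclt} with $v_n$ onto. By \eqref{approx} and Theorem \ref{mart}, $[M]_{v_n(t)}\to F(t)$, and \eqref{VM} gives \eqref{qv}. \qed

\subsection{Proof of Corollary \ref{corfixed}}

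Assume \eqref{qvfixed}. By a diagonal argument we can let $j=j(n)\to\infty$ so slowly that $m_j\E\max_k|X_k|\to0$, $\D_n(m_j)\to0$, and $V^{m_j}_{v_n(t)}\to F(t)$ in probability for every rational $t\in(0,1]$. By monotonicity the last limit extends to all $t\in[0,1]$, and Theorem \ref{main} applies.

If \eqref{qvfixed} fails, there are $t$, $\varepsilon>0$ and $j_i\to\infty$ for which the upper limit in $n$ exceeds $\varepsilon$. Choose $n_i\to\infty$ so fast that \eqref{hyp} holds along $(n_i)$ with block lengths $m_{j_i}$, while the probability in \eqref{qvfixed} exceeds $\varepsilon$. When the $v_n$ are onto, Theorem \ref{main} shows that \eqref{fclt} fails along $(n_i)$. \qed

\subsection{Proof of Proposition \ref{compare}}

(a) Let $m=2^j$ be as in the assumption, $u=2^J\ge4m$ and $0\le k<n$. Call a dyadic interval $(a\ell,(a+1)\ell]$, with $\ell\ge m$ a power of $2$, \emph{admissible} if $(a-1)\ell\ge k$ and $(a+1)\ell\le k+u$. The maximal admissible intervals partition an interval $(s,t]$ with $k<s<k+2m$ and $k+u-m<t\le k+u$. The parent of a maximal interval is not admissible, so a maximal interval satisfies
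\[
k\in((a-3)\ell,(a-1)\ell]\quad\text{or}\quad k+u\in[(a+1)\ell,(a+2)\ell)\,.
\]
Thus each $k$ uses at most $3$ intervals of length $\ell$, and each interval of length $\ell$ is used by at most $3\ell$ values of $k$.

Decompose $\bar S^m_t-\bar S^m_s$ along this partition. The difference between $S_{k+u}-S_k$ and $\bar S^m_t-\bar S^m_s$ is at most $\sum_{i=1}^{3m}|X_{k+i}|+\sum_{|i|<m}|X_{k+u+i}|$. Since $\F_k\subset\F_{(a-1)\ell+1}$ for admissible intervals, Minkowski's inequality gives
\[
A(2^J)\le5mb+3\sum_{i=j}^J2^{i/2}B(2^i,m)\,.
\]
Multiply by $2^{-J/2}$ and sum over $J\ge j+2$. The remaining terms are finite because $A(u)\le ub$.

(b) Let $u=2^J$. Apply \eqref{PU} to each window $(k-u,k]$, and then Minkowski's inequality in $k$. Conditional expectations with a negative index vanish, since the variables are centered. We obtain
\begin{equation}\label{osc}
\Big(\frac1u\sum_{k=1}^n\Vert\omega(k-u,k)\Vert_2^2\Big)^{1/2}\le Cb+C\sum_{j\ge0}2^{-j/2}A(2^j)\,.
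\end{equation}
The Cauchy--Schwarz inequality now gives $\Gamma_n(u)\le Cu^{-1/2}A(u)$.

(c) We have
\[
Q^m_k=\sum_{i\le k}\Big\{X_i^2+2\sum_{u=1}^{m-1}(1-u/m)X_i\E_iX_{i+u}\Big\}\,.
\]
Expanding the squares shows that $V_k^m$ equals the same expression without the $\E_i$, up to an error of at most $2m^2\max_iX_i^2$. The difference of the two expressions is a fixed linear combination of the martingales $\sum_{i\le k}X_i(\E_{i+s}-\E_{i+s-1})X_{i+u}$, where $1\le s\le u<m$. By Davis's inequality the maximum of each has expectation at most $Cb\Vert\max_i|X_i|\Vert_2$. This tends to $0$ by \eqref{lind}. \qed

\subsection{Proof of Proposition \ref{nec}}

Assume (i). Theorem \ref{main} gives \eqref{fclt}. The approximation in $\LL^1$ follows from \eqref{approx}, uniform integrability and the bound $\max_k|S_k-S_k^\tau|\le2I(\tau<n)\max_k|S_k|$.

Assume (ii) and put $\varepsilon_n=\E\max_k|S_k-M_{k,n}|$. Then $\Vert\E_k(S_{k+m}-S_k)\Vert_1\le2\varepsilon_n$, so $\D_n(m)\le4n\varepsilon_n/m$. With $m_n=1+[n\sqrt{\varepsilon_n}]$ we get $\D_n(m_n)\to0$. Since $m_n=o(n)$ and the limit in \eqref{fclt} is continuous, $\max_k\omega(k,k+m_n)\to0$ in probability, and hence in $\LL^1$. Thus \eqref{hyp} holds, and the converse part of Theorem \ref{main} gives \eqref{qv}. \qed

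\subsection{Proofs of the results of Section \ref{secseq}}

We use the array $X_k/\sqrt n$, $k\le n$, with $v_n(t)=[nt]$.

\medskip\noindent\textbf{Theorem \ref{thseq}.} Here $\Gamma_n(m)\le\gamma(m)/m$. Since $\gamma$ is non-decreasing, $\D_n(m)\le2\sum_{l\ge m}l^{-2}\gamma(l)$. Apply Corollary \ref{corfixed} with $m_j=j$. \qed

\noindent\textbf{Remark \ref{remMW}.} Let $\delta^*(m)=\max_{i\le m}\delta(i)$. By subadditivity, $\delta^*(2^J)\le\sum_{j\le J}\delta(2^j)$, so $\sum_J2^{-J/2}\delta^*(2^J)<\infty$. Since $A\le\delta^*$, inequality \eqref{osc} gives $\gamma(2^J)\le C2^{J/2}\delta^*(2^J)$. Hence $\sum_J2^{-J}\gamma(2^J)<\infty$, which by monotonicity is equivalent to \eqref{gam}. \qed

\noindent\textbf{Corollary \ref{corstat}.} Stationarity and $\E X_0^2<\infty$ give $\E\max_{k\le n}X_k^2=o(n)$. Also
\[
\Big|\frac{\E S_{2m}^2}{2m}-\frac{\E S_m^2}m\Big|=\frac{|\E\{S_m\E_m(S_{2m}-S_m)\}|}m\le\frac{\gamma(m)}m\,,
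\]
so $c^2$ exists. By the ergodic theorem, $V^m_{[nt]}\to t\,\E S_m^2/m$ almost surely. Apply Corollary \ref{corfixed} with $m_j=2^j$. \qed

\noindent\textbf{Proposition \ref{propex}.} Like Peligrad and Utev (2005), we use a renewal construction. Partition $\Z$ into blocks by a stationary renewal process whose block length $\xi$ has finite mean. The block containing $0$ has the size-biased length $L$, with $\p(L=l)=l\p(\xi=l)/\E\xi$. Any law on the positive integers can be obtained for $L$. Give the blocks independent symmetric signs, and let $X_k$ be the sign of the block containing $k$. This sequence is stationary and ergodic. Let $\F_k$ be generated by the partition and by $(X_i)_{i\le k}$. Then $\E_0S_i=X_0(i\wedge R)$, where $R$ is uniform on $\{0,\dots,L-1\}$ given $L$.

The block containing $0$ contributes at most $m\wedge L$ to the oscillation over the $m$ steps ending at $0$. The earlier blocks have independent lengths $\xi_i$, independent of $(L,R)$. Given the partition, Doob's inequality bounds their expected contribution by $4(\sum_{i\le m}(m\wedge\xi_i)^2)^{1/2}$. Since $\E(m\wedge\xi)^2\le\E\xi\,\E(m\wedge L)$,
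\[
\gamma(m)\le\E(m\wedge L)^2+4(m\E\xi)^{1/2}\{\E(m\wedge L)\}^{3/2}\,.
\]
If $\E L^{3/4}<\infty$, the last term is $O(m^{7/8})$ and gives a convergent series in \eqref{gam}.

For (a), take $\p(L=l)$ proportional to $(l\log l)^{-2}$, $l\ge2$. Then $\E L<\infty$ and $\sum_mm^{-2}(m\wedge L)^2\le2L$, so \eqref{gam} holds. On the other hand, $\Vert\E_0S_m\Vert_2\ge m\p(R\ge m)^{1/2}\ge C^{-1}\sqrt m/\log m$ for $m\geq2$.

For (b), note that $\sum_ma_mm^{-2}(m\wedge l)^2=o(l)$. Choose increasing integers $l_j\ge16^j$ for which this sum is at most $2^{-j}l_j$, and take $\p(L=l_j)$ proportional to $1/l_j$. Then $\E L^{3/4}<\infty$ and $\sum_ma_mm^{-2}\gamma(m)<\infty$, while $\E\xi^2=\infty$. Given the partition, $S_n$ is a Rademacher sum whose variance $s_n^2$ satisfies $s_n^2/n\to\infty$ almost surely, by the law of large numbers. The Paley--Zygmund inequality gives $\p(|S_n|\ge s_n/2)\ge3/16$, so $(S_n/\sqrt n)$ is not tight. \qed

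\subsection{Three inequalities for $\rho$-mixing variables}

Fix a row and assume \eqref{rho}. For $k\in\Z$ let $\F_k=\sigma(X_i,i\le k)$, $\G_k=\sigma(X_i,i>k)$ and $\E^k=\E(\cdot|\G_k)$. If $Y$ is centered and $\G_{k+d-1}$-measurable, then $\Vert\E_kY\Vert_2\le\rho(d)\Vert Y\Vert_2$. Put
\[
r(m)=\sum_{j\ge0}\rho(m+2^j)\,.
\]
By dominated convergence, $r(m)\to0$. For a sequence $u=(u_k)_{k\in\Z}$ in $\LL^2$ let
\[
\Vert u\Vert_V^2=\sup\sum_i\Vert u_{t_i}-u_{t_{i-1}}\Vert_2^2\,,
\]
where the supremum is over finite increasing sequences of integers $(t_i)$.

\begin{lemma}\label{dec}
Let $u_k$ be centered and $\G_{k+m}$-measurable for all $k$, and let $w_k=\E_ku_k$. Then
\[
\big\Vert\sup_k|w_k|\big\Vert_2\le3r(m)\Vert u\Vert_V\quad\text{and}\quad\Vert w\Vert_V\le3r(m)\Vert u\Vert_V\,.
\]
The same bounds hold if $u_k$ is centered and $\F_k$-measurable and $w_k=\E^{k+m}u_k$.
\end{lemma}

\pf The second case is the first with time reversed. Let $\pi_j(k)=2^j(\lceil k2^{-j}\rceil+1)-1$, so that $\pi_0(k)=k$. Since $u_l=0$ for large $l$,
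\[
u_k=\sum_{j\ge0}(u_{\pi_j(k)}-u_{\pi_{j+1}(k)})\,.
\]
For $k\in I_{j,a}=((a-1)2^j,a2^j]$, the $j$th term does not depend on $k$; call it $\xi_{j,a}$. Up to sign, it is the increment of $u$ over an interval which starts at $(a+1)2^j-1$ and has length at most $2^{j+1}$. Treating even and odd $a$ separately gives $\sum_a\Vert\xi_{j,a}\Vert_2^2\le2\Vert u\Vert_V^2$. Hence
\begin{equation}\label{level}
\sum_a\Vert\E_{a2^j}\xi_{j,a}\Vert_2^2\le2\rho^2(m+2^j)\Vert u\Vert_V^2\,.
\end{equation}
By Doob's inequality, $\Vert\max_{k\in I_{j,a}}|\E_k\xi_{j,a}|\Vert_2\le2\Vert\E_{a2^j}\xi_{j,a}\Vert_2$. Summing the squares over $a$, and then the norms over $j$, gives the first bound with constant $2\sqrt2$.

For the second bound write
\[
w_{t_i}-w_{t_{i-1}}=\E_{t_{i-1}}(u_{t_i}-u_{t_{i-1}})+(\E_{t_i}-\E_{t_{i-1}})u_{t_i}\,.
\]
The first terms contribute at most $\rho(m+1)\Vert u\Vert_V$. By orthogonality,
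\[
\sum_{i:\,t_i\in I_{j,a}}\Vert(\E_{t_i}-\E_{t_{i-1}})\xi_{j,a}\Vert_2^2\le\Vert\E_{a2^j}\xi_{j,a}\Vert_2^2\,.
\]
By \eqref{level} and Minkowski's inequality in $j$, the second terms contribute at most $\sqrt2\,r(m)\Vert u\Vert_V$. \qed

The next inequality is a martingale approximation in which $\sum_k\E X_k^2$ does not appear. Let $N(x)=\sum_k\p(|X_k|>x)$ and
\[
\mu^2=\int_0^\infty2x(1\wedge N(x))\,dx\,,\qquad\mathcal E=\mu+\int_0^\infty\log(1+N(x))\,dx\,.
\]

\begin{lemma}\label{key}
If $m\ge1$ and $r(m)\le1/6$, then
\[
\big\Vert\max_{0\le k\le n}|S_k-\E_kS_n|\big\Vert_2\le6r(m)\Vert S_n\Vert_2+12m\,\mathcal E\,.
\]
\end{lemma}

\pf Fix $k$. Let $P=\E_k$, $Q=\E^{k+m}$, $Z_k=S_{k+m}-S_k$ and $Y=S_n-Z_k$. Since $Y-S_k$ is $\G_{k+m}$-measurable,
\[
S_k=PY-PQ(Y-S_k)\,.
\]
Let $T_{0,k}=P$, $T_{1,k}=PQ$, $T_{2,k}=PQP$, and so on. The operator $T_{i,k}$ is a contraction of $\LL^\infty$. On centered variables its $\LL^2$ norm is at most $\rho(m+1)^i\le2^{-i}$. Iterating the last identity, we obtain
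\begin{equation}\label{neumann}
S_k-\E_kS_n=\sum_{i\ge1}(-1)^iT_{i,k}S_n-\sum_{i\ge0}(-1)^iT_{i,k}Z_k\,.
\end{equation}
The sequences $(\E_kS_n)_k$ and $(\E^{k+m}S_n)_k$ have orthogonal increments, so their $V$-norms are at most $\Vert S_n\Vert_2$. Applying Lemma \ref{dec} $i$ times gives $\Vert\sup_k|T_{i,k}S_n|\Vert_2\le(3r(m))^i\Vert S_n\Vert_2$ for $i\ge1$. The first series in \eqref{neumann} thus contributes at most $6r(m)\Vert S_n\Vert_2$.

In the second series we truncate at a level depending on $i$. Let
\[
a_i=\inf\{a\ge0:N(a)\le2^i\}\,,\qquad b_i^2=\sum_k\E(|X_k|-a_i)_+^2\,.
\]
Split each $X_k$ into $(-a_i)\vee(X_k\wedge a_i)$ and a remainder, and center both parts. Using the $\LL^\infty$ bound for the first parts and the $\LL^2$ bound for the remainders,
\[
\big\Vert\max_k|T_{i,k}Z_k|\big\Vert_2\le2ma_i+2^{-i}mb_i\,.
\]
We have $b_0\le\mu$, because $N\le1$ on $[a_0,\infty)$. The inequality $(x-a_i)_+\le(x-a_{i-1})_++a_{i-1}I(x>a_i)$ and $N(a_i)\le2^i$ give $b_i\le b_{i-1}+2^{i/2}a_{i-1}$. Hence $\sum_i2^{-i}b_i\le2\mu+2\sum_ia_i$. Finally,
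\[
\sum_{i\ge0}a_i=\int_0^\infty\#\{i\ge0:2^i<N(x)\}\,dx\le3\int_0^\infty\log(1+N(x))\,dx\,.
\]
The second series therefore contributes at most $12m\mathcal E$. \qed

The third inequality is of Hoffmann-J{\o}rgensen type. Peligrad (1985) proved such a bound under $\phi$-mixing. Here Lemma \ref{dec} takes the place of $\phi$-mixing at the stopping time.

\begin{lemma}\label{HJ}
Let $0\le s\le t\le n$, $x>0$, $m\ge1$ and $p=\p(\omega(s,t)>x)$. Then
\[
\p(\omega(s,t)>3x)\le(p+3r(m))\,p+\p\big((m+1)\max_k|X_k|>x\big)\,.
\]
\end{lemma}

\pf On the event $A=\{\omega(s,t)>x\}$, let $\tau$ be the first $k>s$ with $\omega(s,k)>x$. Let $y_k=I\{\omega(s\vee(k+m),t)>x\}$, with $y_k=0$ if $k+m\ge t$. If $\omega(s,t)>3x$ and $(m+1)\max_k|X_k|\le x$, then $A$ occurs and $y_\tau=1$, as one sees by cutting $[s,t]$ at $\tau-1$ and $\tau+m$.

The variables $y_k$ are $\G_{k+m}$-measurable, non-increasing in $k$, and at most $I_A$. So $u_k=y_k-\E y_k$ satisfies $\Vert u\Vert_V^2\le p$. By Lemma \ref{dec},
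\[
\E(I_Ay_\tau)=\sum_{k=s+1}^t\E\{I(A,\tau=k)\,\E_ky_k\}\le p^2+\E\big(I_A\sup_k|\E_ku_k|\big)\le p^2+3r(m)p\,.
\]
\qed

\subsection{Proofs of Theorem \ref{thrho} and of its corollaries}

\textbf{Theorem \ref{thrho}.} We may assume $\sigma_n=1$. Let $L_n(\varepsilon)$ be the sum in \eqref{lindrho}. Then
\[
\E\max_kX_k^2\le\mu^2\le\varepsilon^2+L_n(\varepsilon)\,,\qquad\int_1^\infty\log(1+N(x))\,dx\le L_n(1)\,.
\]
With \eqref{ent}, this gives $\mathcal E\to0$. Letting $n\to\infty$ and then $m\to\infty$ in Lemma \ref{key}, we get $\Vert\max_k|S_k-\E_kS_n|\Vert_2\to0$.

Fix $0\le s<t\le1$ and put $O_n=\omega(v_n(s),v_n(t))$. The martingale $\E_kS_n$ has orthogonal increments and $\E W_n^2(t)\to t$. Together with Doob's inequality, this gives
\begin{equation}\label{incr}
\E(W_n(t)-W_n(s))^2\to t-s\,,\qquad\limsup_n\E O_n^2\le16(t-s)\,.
\end{equation}
Integrate the bound of Lemma \ref{HJ} against $18x\,dx$ over $x>a$:
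\[
\E(O_n^2-9a^2)_+\le9\big(a^{-2}\E O_n^2+3r(m)\big)\E O_n^2+9(m+1)^2\E\max_kX_k^2\,.
\]
Letting $n\to\infty$ and then $m\to\infty$, we obtain, for every $a>0$ and with a universal $C$,
\begin{equation}\label{ui}
\limsup_n\E(O_n^2-9a^2)_+\le Ca^{-2}(t-s)^2\,.
\end{equation}

Three properties follow. First, $\Vert W_n(0)\Vert_2\to0$, so \eqref{ui} with $s=0$ shows that $(W_n^2(t))_n$ is uniformly integrable. Second, divide $[0,1]$ into $J$ equal intervals. By \eqref{ui}, the probability that $W_n$ oscillates by more than $4a$ on one of them has upper limit at most $Ca^{-4}/J$. Thus the modulus of continuity of $W_n$ is asymptotically negligible in probability. Third, \eqref{incr} and $\max_k\Vert X_k\Vert_2\to0$ force $v_n(t)-v_n(s)\to\infty$. Since $\rho(k)\to0$, the increments of $W_n$ over disjoint closed intervals are asymptotically independent.

These three properties, with $\E W_n(t)=0$ and $\E W_n^2(t)\to t$, are the hypotheses of Theorem 19.2 in Billingsley (1968), whose conclusion is $W_n\Rightarrow W$. \qed

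\noindent\textbf{Corollary \ref{corrho}.} Each condition implies \eqref{lindrho}, so $N_n\to0$ pointwise. In cases (i) and (ii), $N_n(x)$ is at most $Cx^{-2}$ and $Cx^{-q}$ respectively, and \eqref{ent} follows by dominated convergence. In case (iii), the integral in \eqref{ent} is at most $\sigma_n^{-1}\max_k\Vert X_k\Vert_\infty\log(1+k_n)$. \qed

\noindent\textbf{Corollary \ref{ros}.} By scaling, assume $\sum_k\E|X_k|^q=1$. Then $N(x)\le x^{-q}$, so $\mathcal E\le C$. Put $O=\omega(0,n)$. Lemma \ref{key} and Doob's inequality give $\Vert O\Vert_2\le C(\sigma_n+1)$. Using Lemma \ref{HJ} for $x>K\Vert O\Vert_2$, where $p\le K^{-2}$, we get
\[
3^{-q}\E O^q\le K^q\Vert O\Vert_2^q+(K^{-2}+3r(m))\E O^q+(m+1)^q\,.
\]
It suffices to choose $K$ and $m$ with $K^{-2}+3r(m)\le3^{-q}/2$. \qed

\subsection{Proof of Theorem \ref{sharp}}

\subsubsection{Part (a): A random walk in a periodic potential}

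\textbf{The parameters.} Choose $c\in(0,1)$ below $\liminf_n\int_0^1\log(1+h_n)$, and an integer $\lambda\ge16/c^2$. For $i\ge0$ let $a_i$ be the length of the interval $\{x\in(0,1]:h_n(x)\ge2\lambda4^i\}$. The $a_i$ are non-increasing in $i$, and $a_0\to0$ as $n\to\infty$. Moreover,
\[
\log4\sum_ia_i\ge\int_0^1\log^+\frac{h_n}{2\lambda}\ge\int_0^1\log(1+h_n)-\int_0^1\log(1+h_n\wedge2\lambda)\,,
\]
and the last integral tends to $0$. So for large $n$ there is a least $d$ with $H:=a_0+\dots+a_{d-1}\ge c/2$. We have $H\to c/2$ and $d\to\infty$. We consider only large $n$, for which $d\ge2$.

\medskip\noindent\textbf{The array.} The \emph{level} of $i\in\Z$ is its distance to $2d\Z$. The level of the edge $\{i,i+1\}$ is the larger of the levels of its endpoints. Let $(Y_k)$ be the Markov chain on $\Z$ which moves to each neighbor of higher level with probability $1/16$, to each neighbor of lower level with probability $1/4$, and otherwise stays put. Its projection on $\Z/2d\Z$ is reversible with respect to $\pi(i)=4^{-|i|}/z$, $-d<i\le d$, where $1\le z\le5/3$. Give $Y_0$ the law $\pi$. A given edge of level $e$ of the cycle is then crossed in a given direction with probability $c_e=4^{-e-1}/z$ at each step.

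Let $\psi(0)=0$, and let $\psi$ increase by $a_{d-e}$ across each edge of level $e$. Put
\[
X_k=\psi(Y_k)-\psi(Y_{k-1})\,,\qquad1\le k\le k_n:=\lambda4^d\,.
\]
The row is stationary, centered by reversibility, and bounded by $a_0$.

\medskip\noindent\textbf{Mixing.} Let $g$ be a function on the cycle, and let $\nabla_eg$ be its increments along one of the two arcs from $0$ to $d$. At the point $i$ of level $l$ on that arc, the Cauchy--Schwarz inequality gives $(g(i)-g(0))^2\le2^{l+1}\sum_{e\le l}2^{-e}(\nabla_eg)^2$. Summing against $\pi$, we find
\[
\mathrm{Var}_\pi(g)\le16\sum_{\text{edges}}c_e(\nabla_eg)^2\,.
\]
So the spectral gap is at least $1/16$. The holding probabilities are at least $1/2$, so the spectrum is non-negative. Since $X_k$ is a function of the projected chain at times $k-1$ and $k$, we get $\rho(k)\le(15/16)^{k-1}$.

\medskip\noindent\textbf{The variance.} Let $R=\sum_{e=1}^d4^e\in[4^d,4^{d+1}/3]$. Let $\varphi(0)=0$, and let $\varphi$ increase by $H4^e/R$ across each edge of level $e$. The product of this increment with $c_e$ is constant, so $\varphi(Y_k)$ is a martingale. Its increments have variance $H^2/(zR)$.

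The function $\psi-\varphi$ is $2d$-periodic. The bounds $|\psi(Y_0)|\le a_0|Y_0|$ and $|\varphi(Y_0)|\le2H4^{|Y_0|-d}$ show that both variables tend to $0$ in $\LL^2$. Hence $\sigma_n=(k_nH^2/(zR))^{1/2}+o(1)$, and
\[
\tfrac9{20}\lambda H^2+o(1)\le\sigma_n^2\le\lambda H^2+o(1)\,.
\]
Since $\lambda H^2\ge4$, we have $1\le\sigma_n\le C$ for large $n$.

\medskip\noindent\textbf{Conclusion.} For large $n$ and $x\in(0,1]$,
\[
N_n(x)\le k_n\p(|X_1|>x)\le\lambda\sum_{i<d:\,a_i>x}4^i\le h_n(x)\,,
\]
because $a_i>x$ implies $h_n(x)\ge2\lambda4^i$. Finally, the distance from $\psi(Y_k)$ to $2H\Z$ is at most $a_0$ times the level of $Y_k$. So the distance from $S_{k_n}/\sigma_n$ to the lattice $(2H/\sigma_n)\Z$ tends to $0$ in probability. The mesh of this lattice stays bounded away from $0$ and $\infty$, which excludes a standard normal limit along any subsequence. \qed

\subsubsection{Part (b): A rare cluster}

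\textbf{The array.} For $n\ge2$ let $\theta=(4\pi n^4)^{-1}$. The series $\sum_l\bar\rho(nl)/l$ diverges, so there is a largest $T$ with $\theta\sum_{l\le T}\bar\rho(nl)/l\le1$. Put $f(l)=\theta\bar\rho(nl)/l$ for $1\le l\le T$, and $f(l)=0$ otherwise. Then $1-1/n\le\sum_lf(l)\le1$.

Let $k_n=2nT$. For $A=\{t_1<\dots<t_i\}\subset\{1,\dots,k_n\}$ with $1\le i\le n$, set $w(A)=\prod_{l<i}f(t_{l+1}-t_l)$. Set $w(A)=0$ for larger sets. Let $\mathcal A$ be a random set with $\p(\mathcal A=A)=\kappa w(A)$ for $A\ne\emptyset$, where $\kappa$ is chosen so that
\[
p:=\p(\mathcal A\ne\emptyset)=\bar\rho(k_n)/(4n)\,.
\]
Define $X_k=I(k\in\mathcal A)-\p(k\in\mathcal A)$ for $1\le k\le k_n$.

For each $i\le n$, the total weight of the sets of size $i$ lies between $nT/e$ and $2nT$. Hence $\p(|\mathcal A|=i)\ge p/(2en)$ and $\E|\mathcal A|^2\ge pn^2/(6e)$. Since $(\E|\mathcal A|)^2\le p\E|\mathcal A|^2$, we have $\sigma_n^2\ge(1-p)\E|\mathcal A|^2$. It follows that $\sum_k\E X_k^2\le pn=o(\sigma_n^2)$. With probability $1-p$ the set $\mathcal A$ is empty, and then $|S_{k_n}|/\sigma_n\le(p/(1-p))^{1/2}$. So $S_{k_n}/\sigma_n\to0$ in probability.

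\medskip\noindent\textbf{Mixing.} Let $j\ge1$ and $j+k\le k_n$. Let $\Phi=g(\mathcal A\cap[1,j])$ and $\Psi=h(\mathcal A\cap[j+k,k_n])$. Subtracting constants, we may assume $g(\emptyset)=h(\emptyset)=0$. For $s\le j$ and $t\ge j+k$ put
\[
g_s=\sum_{\max A=s}w(A)|g(A)|\,,\qquad h_t=\sum_{\min B=t}w(B)|h(B)|\,.
\]
Since $\sum_{\max A=s}w(A)\le n$, the Cauchy--Schwarz inequality gives $\kappa\sum_sg_s^2\le n\E\Phi^2$. Likewise $\kappa\sum_th_t^2\le n\E\Psi^2$.

Let $u=\sum_{i=1}^nf^{*i}$. If at most $n$ gaps add up to $l$, one of them is at least $l/n$, so $u(l)\le n^3\theta\bar\rho(l)/l$. We sum over the points of $\mathcal A$ between $j$ and $j+k$ and use Hilbert's inequality:
\[
\E|\Phi\Psi|\le\kappa\sum_{s,t}g_sh_t\,u(t-s)\le\kappa n^3\theta\bar\rho(k)\sum_{s,t}\frac{g_sh_t}{t-s}\le\frac{\bar\rho(k)}4\Vert\Phi\Vert_2\Vert\Psi\Vert_2\,.
\]
Also $|\E\Phi|\le\sqrt p\,\Vert\Phi\Vert_2$, and similarly for $\Psi$. Since $p\le\bar\rho(k)/4$,
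\[
|\mathrm{corr}(\Phi,\Psi)|\le\frac{\bar\rho(k)/4+p}{1-p}\le\bar\rho(k)\,.
\]
\qed

\section{Appendix}

The following lemma is an asymptotic form of the fact that a continuous martingale of finite variation is constant.

\begin{lemma}\label{bv}
For each $n$ let $(Z_k)_{0\le k\le n}$ be adapted and integrable, with $Z_0=0$. Assume that $\eta(Z)\to0$ and $\E\max_k|\Delta Z_k|\to0$. Then, for every $L>0$,
\[
\max\Big\{|Z_k|:k\le n,\ \sum_{i\le k}|\Delta Z_i|\le L\Big\}\to0\quad\text{in probability}\,.
\]
\end{lemma}

\pf Fix $\varepsilon>0$. Let $\zeta$ be the first $k$ with $|Z_k|>\varepsilon$ or $\sum_{i\le k}|\Delta Z_i|>L$, and let $\zeta=n$ if there is none. If the maximum in the statement exceeds $\varepsilon$, then $|Z_\zeta|>\varepsilon$.

By \eqref{eta} and Lemma \ref{replace} applied to $Z^\zeta$, there are a stopping time $\tau$ and a martingale $M$ such that $\p(\tau<n)\to0$ and $\E\max_k|Y_k-M_k|\to0$, where $Y=Z^{\zeta\wedge\tau}$. Note that $\sum_k(2\wedge|\Delta Y_k|)\le L+2$.

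Let $h(x)=\sqrt{1+x^2}-1$, so that $|h'|\le1$ and $|h'(y)-h'(x)|\le2\wedge|y-x|$. Then
\[
h(Y_n)\le\sum_kh'(Y_{k-1})\Delta M_k+\sum_kh'(Y_{k-1})\Delta(Y-M)_k+(L+2)\max_k|\Delta Z_k|\,.
\]
The first sum has mean zero. By summation by parts, the second is at most $(L+3)\max_k|Y_k-M_k|$. Hence $\E h(Y_n)\to0$. Since $Y_n=Z_\zeta$ on $\{\tau=n\}$, we conclude that $\p(|Z_\zeta|>\varepsilon)\to0$. \qed

\end{document}
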